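\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{noname}[theorem]{}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\SO}{\mathcal O}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Linear systems on general polarized O'Grady tenfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Keywords}: hyperk\"ahler manifolds, base points, deformation of morphisms, Lagrangian fibrations, theta functions}
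\subjclass[2020]{14J42, 14C20, 14D15, 14J60}

\begin{abstract}
We prove that the primitive polarization of a general polarized hyperk\"ahler manifold of type OG10 is base--point--free, whatever its square and its divisibility. The morphism it defines is birational onto its image unless the square is $2$, in which case it has degree $2$. For all but three families the proof rests on a criterion, valid for every deformation type, under which the product of two Lagrangian fibrations deforms to a birational morphism. The other three families are handled with theta functions on O'Grady's moduli space of sheaves.
\end{abstract}

\maketitle

\section*{Introduction}

This article is concerned with two questions about a general polarized hyperk\"ahler manifold $(X,L)$. The first is whether $|L|$ has base points. The second asks for the degree of the map defined by $|L|$. For K3 surfaces the answers are due to Mayer and Saint-Donat (see~\cite{May} and~\cite{SD}): a general polarization is base--point--free, and it gives an embedding except in degree $2$, where it gives a double plane. Extending this to higher dimension is a basic problem in the projective geometry of hyperk\"ahler manifolds. O'Grady conjectured in~\cite{OG2} that general polarizations of square $2$ on manifolds of type $K3^{[n]}$ define morphisms of degree $2$, and double EPW sextics confirm this for $n=2$ (see~\cite{OG3}). Under various numerical hypotheses, generic base--point--freeness has been proved for manifolds of type $K3^{[n]}$ and of generalized Kummer type (see~\cite{Deb}, \cite{Rie2}, \cite{Var} and~\cite{Pil}).

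Much less is known for the deformation type OG10, discovered by O'Grady in~\cite{OG1}. The results of Riess in~\cite{Rie1} concern only the divisorial part of the base locus. Theorems of Fujita type concern multiples of $L$; even the full freeness conjecture, whose proof is announced in~\cite{OAI}, gives no more than the freeness of $mL$ for $m\geq 11$. To our knowledge the two questions have remained open for this deformation type. We answer both, for all polarizations. We write $q$ for the Beauville--Bogomolov form.

\begin{maintheorem}
Let $(X,L)$ be a general member of any moduli space of primitively polarized manifolds of type \textup{OG10}. Then $|L|$ is base--point--free. The finite morphism defined by $|L|$ is birational onto its image if $q(L)>2$ and has degree $2$ if $q(L)=2$.
\end{maintheorem}

We do not prove that the morphism is an embedding when $q(L)>2$ (see Question~\ref{question}). These are the invariants of some of the projective models we obtain:

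\medskip
\begin{center}
\begin{tabular}{|c|c||c|c|c|}
\hline
$q(L)$ & divisibility & ambient space & degree of the map & degree of the image\\
\hline\hline
$2$ & $1$ & $\PP^{20}$ & $2$ & $15120$\\ \hline
$4$ & $1$ & $\PP^{55}$ & $1$ & $967680$\\ \hline
$6$ & $1$ & $\PP^{125}$ & $1$ & $7348320$\\ \hline
$12$ & $1$ or $3$ & $\PP^{791}$ & $1$ & $235146240$\\ \hline
\end{tabular}
\end{center}
\medskip

For almost all polarizations the argument has three steps:
\begin{enumerate}
\item[a)] specialize $(X,L)$ so that $L$ becomes the sum of the classes of two Lagrangian fibrations, which together give a finite cover of the Segre variety $\PP^5\times\PP^5$;
\item[b)] write down a first--order deformation of this cover in terms of the Poisson bracket;
\item[c)] show that this deformation separates the sheets of the cover.
\end{enumerate}

Steps b) and c) occupy Section~\ref{poisson.section} and work for any deformation type (see Theorem~\ref{criterion}). Making a finite morphism birational by means of the normal component of a first--order deformation is a technique of Gallego, Gonz\'alez and Purnaprajna (see~\cite[Theorem 1.4]{GGP}). Their criterion requires a certain homomorphism to have rank about half the degree of the cover. For $q(L)=2d$ our cover has degree $120d^5$, while the rank is at most $25$, so we compare the sheets one by one instead. The point is that the first--order data determine the symplectic form, and this forces any sheets that are not separated to be permuted by symplectic automorphisms. Step a) is carried out in Section~\ref{large.section}. Pairs of Lagrangian fibrations on manifolds of type OG10 also appear, for a different purpose, in~\cite{HS}.

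Step a) does not cover the squares $2$ and $4$, nor the square $12$ with divisibility $3$. In Section~\ref{theta.section} we treat the first two cases on O'Grady's moduli space of rank $2$ sheaves on a K3 surface, where we reconstruct a general sheaf, up to two choices, from its theta functions. In Section~\ref{twelve.section} we treat the last case. There $L$ specializes to a sum of two classes of square $2$ which are base--point--free on the two sides of a flop, and an Ulrich bundle provides a section that does not vanish on the flopping locus. Section~\ref{final.section} collects the results.

\section{A sufficient condition for two Lagrangian fibrations to deform to a birational morphism}\label{poisson.section}

\begin{noname}\label{setup}
{\bf Notation and conventions.} We work over $\CC$.
\begin{enumerate}
\item A hyperk\"ahler manifold is a simply connected compact K\"ahler manifold $X$ whose holomorphic $2$--forms are the multiples of a symplectic form $\sigma$. The Poisson bracket of $\sigma$ is $\{\ ,\ \}$.
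\item The bilinear form of $q$ is $(\ ,\ )$. The divisibility $\dv(L)$ of a nonzero class $L$ is the positive generator of $(L,H^2(X,\ZZ))$. We identify line bundles on $X$ with their classes and write them additively.
\item If $L$ is big and base--point--free, $\varphi_L$ is the morphism defined by $|L|$ and $\deg\varphi_L$ is its degree onto its image.
\item $\Def(X,L)$ is the base of the universal deformation of $(X,L)$. For $L\neq0$ it is a smooth hypersurface of the smooth germ $\Def(X)$ (see~\cite[1.14]{Huy}).
\end{enumerate}
\end{noname}

\begin{lemma}\label{open}
Let $L_0$ be a big and base--point--free line bundle on a hyperk\"ahler manifold $X_0$. For $t\in\Def(X_0,L_0)$ near $0$, the line bundle $L_t$ is base--point--free and $\deg\varphi_{L_t}\leq\deg\varphi_{L_0}$.
\end{lemma}

\begin{proof}
By Kawamata--Viehweg vanishing, $h^0(L_t)$ is constant and the sections of $L_0$ extend. So the $\varphi_{L_t}$ form a family of morphisms. Let $x_1,\dots,x_k$ be a general fiber of $\varphi_{L_0}$. Since $\varphi_{L_0}$ is an immersion at $x_i$, there is a neighborhood $\Omega_i$ of $x_i$ in the total space such that $\varphi_{L_t}$ is injective on $\Omega_i\cap X_t$. By properness, the fiber of $\varphi_{L_t}$ through any point close to $x_1$ lies in $\bigcup\Omega_i$. Hence it has at most $k$ points.
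\end{proof}

\begin{noname}\label{two}
{\bf Set--up.} For the rest of this section $X$ is a hyperk\"ahler manifold of dimension $2n$ with two Lagrangian fibrations $f_1,f_2:X\to\PP^n$. We put $F_i=f_i^*\SO(1)$ and assume that $L=F_1+F_2$ is ample, so that $(f_1,f_2):X\to\PP^n\times\PP^n$ is finite and surjective. Let $a_0,\dots,a_n$ and $b_0,\dots,b_n$ be the homogeneous coordinates of $f_1$ and $f_2$, and let $u_k=a_k/a_0$ and $v_l=b_l/b_0$. Two functions pulled back by the same $f_i$ have zero Poisson bracket.
\end{noname}

\begin{proposition}\label{first.order}
There are a deformation $X_\epsilon$ of $X$ over $\CC[\epsilon]/(\epsilon^2)$ and a morphism $X_\epsilon\to\PP^{(n+1)^2-1}$ whose coordinates, in a trivialization of $X_\epsilon$ over the open set $a_0b_0\neq0$, are
\[
z_{kl}=u_kv_l+\epsilon\{u_k,v_l\},\qquad 0\leq k,l\leq n.
\]
\end{proposition}

\begin{proof}
On the open set $U_{ij}$ where $a_ib_j\neq0$, define functions $z_{kl}$ by the same formula with $u=a_k/a_i$ and $v=b_l/b_j$. One of them equals $1$, so they define a morphism on the trivial deformation of $U_{ij}$. Passing to $U_{i'j'}$ replaces $u$ by $\alpha u$ and $v$ by $\beta v$, where $\alpha=a_i/a_{i'}$ and $\beta=b_j/b_{j'}$. On the intersection consider the vector field and the function
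\[
\vartheta=\frac{\{\alpha,\ \cdot\ \}}{\alpha}-\frac{\{\beta,\ \cdot\ \}}{\beta},\qquad c=\frac{\{\alpha,\beta\}}{\alpha\beta}.
\]
Since $\{\alpha,u\}=\{\beta,v\}=0$, the Leibniz rule gives
\[
\alpha\beta uv+\epsilon\{\alpha u,\beta v\}=\alpha\beta(1+\epsilon c)\cdot(1+\epsilon\vartheta)\bigl(uv+\epsilon\{u,v\}\bigr).
\]
The vector fields $\vartheta$ form a cocycle, because $\alpha$ and $\beta$ do. Glue the trivial deformations of the $U_{ij}$ by the automorphisms $1+\epsilon\vartheta$. The displayed identity says that the two systems of coordinates then differ by a unit independent of $k$ and $l$, so the morphisms glue.
\end{proof}

\begin{proposition}\label{brackets}
Let $K\subset\CC(X)$ be the field generated by the $u_k$, the $v_l$ and the $\{u_k,v_l\}$. Then $\CC(X)$ is a Galois extension of $K$, and its Galois group acts on $X$ by automorphisms that preserve $\sigma$, $f_1$ and $f_2$.
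\end{proposition}

\begin{proof}
Let $X'$ be the normalization of $\PP^n\times\PP^n$ in $K$ and let $g:X\to X'$ be the induced finite morphism. At a general point of $X$ the functions $u_1,\dots,u_n,v_1,\dots,v_n$ are local coordinates, and in them the Poisson bivector is
\[
\sum_{k,l\geq1}\{u_k,v_l\}\,\partial_{u_k}\wedge\partial_{v_l}.
\]
Inverting it, we see that $\sigma=g^*\sigma'$ for a rational $2$--form $\sigma'$ on $X'$. This form is a multiple of the trace of $\sigma$, so it is regular on the smooth locus $X'_{\rm reg}$. Since $\sigma^n$ has no zeros, $g$ is \'etale over $X'_{\rm reg}$. The complement of $g^{-1}(X'_{\rm reg})$ has codimension at least $2$ in $X$, so $g^{-1}(X'_{\rm reg})$ is simply connected. Therefore $g$ is Galois. Its group acts regularly on $X$, which is the normalization of $X'$ in $\CC(X)$, and it preserves $g^*\sigma'$, $f_1$ and $f_2$.
\end{proof}

\begin{theorem}\label{criterion}
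In the situation of~\ref{two}, assume that the identity is the only automorphism of $X$ that preserves $\sigma$, $f_1$ and $f_2$. Then $(X,L)$ has arbitrarily small deformations $(X_t,L_t)$ for which $L_t$ is base--point--free and $\deg\varphi_{L_t}=1$.
\end{theorem}

\begin{proof}
The pullback of $\SO(1)$ to $X_\epsilon$ extends $L$. As $\Def(X,L)$ is smooth, this first--order deformation of $(X,L)$ extends to a family $\mathcal X$ over a disc with parameter $t$. As $L$ has no higher cohomology, the sections $z_{kl}$ extend too. After shrinking the disc they define morphisms $\Phi_t$ on the fibers $X_t$. It suffices to prove that $\Phi_t$ is birational onto its image for small $t\neq0$.

On the open subset $z_{00}\neq0$ of $\mathcal X$ consider, for $k,l\geq1$, the functions
\begin{equation}\label{rescaled}
\frac{z_{k0}}{z_{00}},\qquad\frac{z_{0l}}{z_{00}},\qquad\frac{z_{00}z_{kl}-z_{k0}z_{0l}}{t\,z_{00}^2}.
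\end{equation}
By Proposition~\ref{first.order} they are holomorphic, and they restrict on $X$ to $u_k$, $v_l$ and $\{u_k,v_l\}$. These restrictions generate $\CC(X)$, by Proposition~\ref{brackets} and our hypothesis. Let $x_1,\dots,x_m$ be a general fiber of $(f_1,f_2)$. The map~\eqref{rescaled} restricted to $X$ is an immersion at the $x_i$ and takes distinct values there. So there is a neighborhood $\Omega$ of $\{x_1,\dots,x_m\}$ in $\mathcal X$ such that~\eqref{rescaled} is injective on $\Omega\cap X_t$. For $t\neq0$ the map~\eqref{rescaled} factors through $\Phi_t$, hence $\Phi_t$ is injective on $\Omega\cap X_t$ as well. By properness, the fiber of $\Phi_t$ through any point close to $x_1$ lies in $\Omega$. Thus it consists of one point.
\end{proof}

\section{Manifolds of type OG10 with two Lagrangian fibrations}\label{large.section}

We first state the general results that we need.

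\begin{noname}\label{facts}
{\bf Known results.} Let $X$ be a manifold of type OG10.
\begin{enumerate}
\item $H^2(X,\ZZ)$ is isometric to $\Lambda=U^3\oplus E_8(-1)^2\oplus A_2(-1)$ and $L^{10}=945\,q(L)^5$ (see~\cite{Rap}). Moreover $\chi(L)=\binom{q(L)/2+6}{5}$ (see~\cite{Rio}).
\item An automorphism of $X$ that acts trivially on $H^2(X,\ZZ)$ is the identity (see~\cite{MW}). The monodromy group is the group $O^+(\Lambda)$ of all orientation preserving isometries (see~\cite{Ono}).
\item (Torelli theorem; see~\cite{Huy} and~\cite{Mar}.) A Hodge isometry in the monodromy group that fixes an ample class comes from an automorphism. Fix a connected component $\mathfrak M$ of the moduli space of marked manifolds. Its period map is surjective, and birational manifolds, marked compatibly, lie in the same component. If $h\in\Lambda$ and $q(h)>0$, the period map identifies the part of $\mathfrak M$ where $h$ is ample with the complement of a locally finite union of hyperplane sections in one component of the period domain of $h^\perp$.
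\item A primitive vector of $\Lambda$ has divisibility $1$ or $3$, and in the second case its square is $12$ modulo $18$. By Eichler's criterion (see~\cite[Proposition 3.3]{GHS}), its $O^+(\Lambda)$--orbit is determined by its square and its divisibility.
\item (See~\cite{MO}.) Let $X$ be projective. A primitive $w\in\NS(X)$ is a \emph{wall class} if $q(w)\in\{-2,-4\}$, or if $q(w)\in\{-6,-24\}$ and $\dv(w)=3$. The hyperplanes $w^\perp$ cut the positive cone into chambers, one of which is the ample cone. A chamber is the ample cone of a hyperk\"ahler birational model of $X$ if no wall class of square $-2$ or $-6$ separates it from the ample cone of $X$.
\item A primitive nef class of square $0$ is the pullback of $\SO(1)$ by a Lagrangian fibration $X\to\PP^5$ (see~\cite{MO}, which builds on~\cite{Mat}).
\end{enumerate}
\end{noname}

By (2), (3) and (4), the moduli space of primitively polarized manifolds of type OG10 with given square and divisibility is irreducible. A \emph{general} member means a member of a dense Zariski open subset. The next lemma reduces most of our work to finding one example in each moduli space.

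\begin{lemma}\label{reduction}
Let $X_0$ be of type \textup{OG10} and let $L_0$ be primitive, big and base--point--free, with $\deg\varphi_{L_0}\leq2$. Let $(X,L)$ be a general polarized manifold with the same square and divisibility. Then $L$ is base--point--free and $\deg\varphi_L\leq2$. If $q(L)>2$, then $\deg\varphi_L=1$.
\end{lemma}

\begin{proof}
On a dense Zariski open subset of the moduli space, either all the polarizations have base points or none has, and in the second case we may assume the degree to be constant. A very general small deformation of $(X_0,L_0)$ has Picard number $1$ and lies in that subset. So the first claim follows from Lemma~\ref{open}, and for the second we may assume $\Pic(X)=\ZZ L$.

Suppose $\deg\varphi_L=2$. As $\varphi_L$ is finite, its covering involution is an automorphism of $X$. It fixes $L$ and acts as $\pm1$ on the irreducible Hodge structure $L^\perp\otimes\QQ$. The sign is $-1$ by~\ref{facts}(2). Hence the map
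\begin{equation}\label{tau}
\tau(x)=-x+\frac{2(x,L)}{q(L)}\,L
\end{equation}
is integral, that is, $q(L)$ divides $2\dv(L)$. By~\ref{facts}(4) this forces $q(L)=2$.
\end{proof}

\begin{theorem}\label{large}
Let $(X,L)$ be a general primitively polarized manifold of type \textup{OG10}. Assume that $\dv(L)=1$ and $q(L)\geq6$, or that $\dv(L)=3$ and $q(L)\geq30$. Then $L$ is base--point--free and $\deg\varphi_L=1$.
\end{theorem}

\begin{proof}
Write $q(L)=2d$. Let $e,f$ and $e',f'$ be standard bases of two copies of $U$ in $\Lambda$, and let $Z\in A_2(-1)$ have square $-6$; its divisibility is $3$. In the first case put
\[
L=e+df,\qquad F_1=df+e'.
\]
In the second case write $d=9k-3$ and put
\[
L=3e+3kf+Z,\qquad F_1=(3k-1)f+e'.
\]
In both cases $L$ is primitive and has the required square and divisibility. The vectors $F_1$ and $F_2=L-F_1$ are isotropic, $(F_1,F_2)=d$, and $N=\ZZ F_1\oplus\ZZ F_2$ is primitive in $\Lambda$. All squares in $N$ are multiples of $2d$, and in the first case all primitive vectors of $N$ have divisibility $1$. Therefore $N$ contains no wall class.

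Take $X_0$ with $\NS(X_0)=N$. It is projective by Huybrechts' criterion (see~\cite{Huy}), and its ample cone is its positive cone. After changing all signs if necessary, $L$ is ample and $F_1$ and $F_2$ are nef. By~\ref{facts}(6) we are in the situation of~\ref{two}. An automorphism that preserves $\sigma$, $f_1$ and $f_2$ acts trivially on the transcendental lattice and on $N$, so it is the identity by~\ref{facts}(2). Now apply Theorem~\ref{criterion} and Lemma~\ref{reduction}.
\end{proof}

\section{Theta functions and the polarizations of square $2$ and $4$}\label{theta.section}

\begin{noname}\label{moduli}
{\bf O'Grady's moduli space.} Let $S$ be a K3 surface with a generic polarization, and let $M$ be the moduli space of semistable sheaves of rank $2$ with $c_1=0$ and $c_2=4$. Such a sheaf $E$ has $\chi(E)=0$ and $H^0(E)=0$. We use the following facts from~\cite{OG1}, \cite{LS}, \cite{Rap}, \cite{Per}, \cite{PR} and~\cite[Chapter 8]{HL}.
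\begin{enumerate}
\item $M$ is irreducible of dimension $10$. Its singular locus is the strictly semistable locus, and blowing it up gives a manifold $\widetilde M$ of type OG10. Let $\Sigma$ be the exceptional divisor and let $B$ be the strict transform of the divisor of sheaves that are not locally free. Both are prime, and
\[
q(\Sigma)=-6,\qquad q(B)=-2,\qquad(\Sigma,B)=3.
\]
\item Donaldson's map $\mu$ is a Hodge isometry of $H^2(S,\ZZ)$ onto $\langle\Sigma,B\rangle^\perp$, and $H^2(\widetilde M,\ZZ)=\mu(H^2(S,\ZZ))\oplus\langle\Sigma,B\rangle$.
\item Let $G$ be a sheaf on $S$ of rank $r$ with $\chi(G)=2r$. The dual of the determinant of $R\Gamma(E\otimes^{\mathbf L}G)$ descends to a line bundle $\lambda(G)$ on $M$. Its class on $\widetilde M$ is
\[
\lambda(G)=\mu(c_1(G))-r(\Sigma+2B).
\]
If $R\Gamma(E\otimes^{\mathbf L}G)$ has cohomology only in degrees $0$ and $1$ for every semistable $E$, then $\lambda(G)$ has a section $\theta_G$ that vanishes exactly where this cohomology is not zero.
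\end{enumerate}
\end{noname}

In this section $\Pic(S)=\ZZ H$ with $H$ ample, $E(1)$ means $E\otimes H$, and $\mu$ stands for $\mu(H)$. A smooth curve $C\in|H|$ has $H|_C=K_C$. A line bundle $\xi$ on $C$ with $\chi(\xi)=0$ gives a section $\theta_\xi$ of $\mu$.

\begin{proposition}\label{mu.free}
The sections $\theta_\xi$ have no common zero on $\widetilde M$.
\end{proposition}

\begin{proof}
Let $E$ be semistable and let $F=E^{\vee\vee}$. We show, by the argument of Grauert and M\"ulich, that $F|_C$ is semistable for general $C$. Let $\mathcal C\subset S\times|H|$ be the universal curve; the projection $p:\mathcal C\to S$ is a projective bundle. If the claim is false, the relative Harder--Narasimhan filtration gives a saturated subsheaf $\mathcal N\subset p^*F$ of rank $1$ and of positive degree on $C$. Then $\mathcal N=H^k\boxtimes\SO(l)$ with $k\geq1$. Consider its second fundamental form along the fibers of $p$. On a general $C$ this is a map
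\[
T_{\mathcal C/S}|_C=\ker\bigl(H^0(K_C)\otimes\SO_C\to K_C\bigr)\longrightarrow K_C^{-2k}.
\]
By the Koszul complex the source is a quotient of a sum of copies of $K_C^{-1}$, so the map is zero. Hence $\mathcal N$ is constant on the general fiber of $p$. Thus $l=0$ and $H^k\subset F$, which contradicts semistability.

Now take $C$ general, so that $E|_C=F|_C$. By Raynaud's theorem (see~\cite{Ray}), a semistable bundle of rank $2$ and degree $0$ has no cohomology after twisting by a general $\xi$. So $\theta_\xi(E)\neq0$.
\end{proof}

A semistable bundle $F$ on $C$ of rank $2$ and trivial determinant has a theta divisor $\Theta_F$, supported on $\{\xi:H^0(F\otimes\xi)\neq0\}$. On the moduli space of such bundles, the map $F\mapsto\Theta_F$ is defined by the sections $\theta_\xi$ (see~\cite{Bea}). The identifications between the line bundles $\lambda(\xi)$ are induced by the triviality of the determinant along $C$, so they are compatible with restriction from $S$ to $C$. Therefore, if $E$ and $E'$ are locally free and semistable on $C$,
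\begin{equation}\label{same.theta}
\varphi_\mu(E)=\varphi_\mu(E')\quad\Longrightarrow\quad\Theta_{E|_C}=\Theta_{E'|_C}.
\end{equation}
Since $\varphi_\mu$ is generically finite, its general fiber avoids any given proper closed subset of $\widetilde M$. So, to bound its degree, we may assume that both $E$ and $E'$ are general. We shall recover them by means of the following lemma.

\begin{lemma}\label{gram}
Let $V$ and $V'$ be nondegenerate quadratic spaces of the same dimension. Let $p:T\to V$ and $p':T\to V'$ be maps from a set $T$ whose images span nondegenerate subspaces. If $\langle p(x),p(y)\rangle=\langle p'(x),p'(y)\rangle$ for all $x$ and $y$, then $p'=A\circ p$ for an isometry $A:V\to V'$.
\end{lemma}

\begin{proof}
A linear combination of the $p(x)$ vanishes if and only if it is orthogonal to every $p(y)$, and likewise for $p'$. So $p(x)\mapsto p'(x)$ defines an isometry between the spans, which extends by Witt's theorem.
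\end{proof}

The form $\Psi_E$ in the next proof is a Pl\"ucker form in the sense of Brivio and Verra (see~\cite{BV}).

\begin{proposition}\label{quartic}
If $H^2=4$, then $\deg\varphi_\mu\leq2$.
\end{proposition}

\begin{proof}
A general $E$ is locally free and has no cohomology. Also $H^1(E(1))=0$, because this holds for every extension of two ideal sheaves of colength $2$. So $V=H^0(E(1))$ has dimension $4$. For smooth $C\in|H|$, restriction identifies $V$ with $H^0(E\otimes K_C)$, and $H^1(E\otimes K_C)=0$.

Since $H^0(E)=0$, a subsheaf of $E(1)$ of rank $1$ has at most one independent section. Hence the kernel of $\bigwedge^2V\to H^0(2H)$ contains no nonzero decomposable vector, and so has dimension at most $1$. This has two consequences. First, the image has dimension at least $5>h^0(H)$, so it has no fixed divisor. Thus $V$ generates $E(1)$ off a finite set, and $E$ is determined by the rational map from $S$ to the Grassmannian of rank $2$ quotients of $V$. Second, the Pl\"ucker vectors $p(x)\in\bigwedge^2V^\vee$, for $x$ in the cone over $S$, span a subspace that is nondegenerate for the wedge product.

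Put $\Psi_E(x,y)=p(x)\wedge p(y)$, a nonzero section of $2H\boxtimes2H$. It is the determinant of the evaluation of $V$ at $x$ and $y$. Therefore, on $C\times C$ minus the diagonal, its divisor is the pullback of $\Theta_{E|_C}$ by $(x,y)\mapsto K_C(-x-y)$. Suppose $\varphi_\mu(E')=\varphi_\mu(E)$. By~\eqref{same.theta}, $\Psi_{E'}/\Psi_E$ is constant on $C\times C$ for general $C$. Two general curves have a general pair of points in common, so $\Psi_{E'}/\Psi_E$ is constant. By Lemma~\ref{gram}, the maps of $E$ and $E'$ to the Grassmannian differ by an automorphism of the Klein quadric. The group $\mathrm{PGL}_4$ has index $2$ in the group of these automorphisms, so there are at most two possibilities for $E'$.
\end{proof}

\begin{noname}\label{plane}
{\bf Notation.} In the rest of this section $H^2=2$ and $\pi:S\to\PP^2$ is the double cover defined by $|H|$. We denote by $\iota$ both its involution and the induced involution of $\widetilde M$. The latter acts as $-1$ on $\mu(H^\perp)$, so it is antisymplectic.
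\end{noname}

\begin{proposition}\label{double.plane}
The morphism $\varphi_\mu$ has degree $2$, and $\varphi_\mu\circ\iota=\varphi_\mu$.
\end{proposition}

\begin{proof}
\emph{Step 1: the general sheaf.} Let $D\in|2H|$ be smooth. It is the preimage of a conic and has genus $5$. A general line bundle $\eta$ of degree $6$ on $D$ is a base--point--free pencil. Define $E$ by
\[
0\longrightarrow E(-1)\longrightarrow H^0(\eta)\otimes\SO_S\longrightarrow\eta\longrightarrow0.
\]
Then $E$ is locally free with $c_1=0$ and $c_2=4$. The base--point--free pencil trick gives $H^0(E)\subset H^0(H|_D\otimes\eta^{-1})=0$, so $E$ is stable and has no cohomology. Dualizing the sequence we get $V:=H^0(E(1))=H^0(\eta)^\vee$. The evaluation map of $V$ degenerates along $D$, and its kernel at $a\in D$ is the line $g(a)\subset V$, where $g$ is the morphism defined by $|\eta|$. So $E$ and $(D,g)$ determine each other. These pairs depend on $10$ parameters, hence they give the general point of $M$. Note that $g\neq g\iota$, as $\eta$ is not pulled back from the conic.

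\emph{Step 2: the degree is at most $2$.} For smooth $C\in|H|$ we have $V=H^0(E\otimes K_C)$, and for $x\in C$ we have $\SO_C(x)=K_C(-\iota x)$. Hence
\begin{equation}\label{conic}
\theta_{\SO_C(x)}(E)=0\quad\Longleftrightarrow\quad x\in D.
\end{equation}
Let $E'$ be general with $\varphi_\mu(E')=\varphi_\mu(E)$. By~\eqref{conic} it corresponds to a pair $(D,g')$ with the same curve $D$.

A general $C$ meets $D$ in four points $a,\iota a,b,\iota b$, with $a$ and $b$ general, and $g$ takes four distinct values on them. A line subbundle of $E|_C$ of degree at least $0$ would give a nonzero element of $V$ vanishing at two of these points. So $E|_C$ is stable, and so is $E'|_C$. In genus $2$ a stable bundle is determined by its theta divisor (see~\cite{NR}). Thus~\eqref{same.theta} gives $E|_C\simeq E'|_C$.

Let $R(a)\in\mathfrak{sl}(V)$ act as $1$ on $g(a)$ and as $-1$ on $g(\iota a)$, and define $R'(a)$ in the same way for $E'$. The isomorphism on $C$ shows that
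\[
\tr R(a)R(b)=\tr R'(a)R'(b).
\]
If the span of the $R(a)$ were degenerate, it would lie in a Borel subalgebra and $g$ would be constant. The same holds for $R'$. Every isometry of $\mathfrak{sl}_2$ is a conjugation up to sign. So Lemma~\ref{gram} shows that $g'$ is projectively equivalent to $g$ or to $g\iota$, that is, $E'\simeq E$ or $E'\simeq\iota^*E$.

\emph{Step 3: the $\theta_\xi$ span $H^0(\mu)$.} We have $h^0(\mu)=21$. Restrict sections to the family of sheaves $\mathcal I_{\{x_1,x_2\}}\oplus\mathcal I_{\{x_3,x_4\}}$. If $\xi$ is not effective and $s_C$ is an equation of $C$, then $\theta_\xi$ restricts to a nonzero multiple of $s_C(x_1)\cdots s_C(x_4)$. These products span $\operatorname{Sym}^4H^0(H)$, which has dimension $15$. The sections $\theta_{\SO_C(x)}$ restrict to zero. By~\eqref{conic}, the rational map that they define determines the general curve $D\in|2H|=\PP^5$, so they span a space of dimension at least $6$. This accounts for all $21$ sections.

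\emph{Step 4: invariance.} Lift $\iota$ to $\mu$, and let $W_C$ be the span of the $\theta_\xi$ for a fixed $C$. It is preserved by $\iota$. On $C$ the involution $\iota$ is hyperelliptic, so $\iota^*\xi=K_C\otimes\xi^{-1}$, and Serre duality gives $\Theta_{\iota^*F}=\Theta_F$. Hence ratios of elements of $W_C$ are invariant, and $\iota$ acts on $W_C$ by a scalar. Given two curves $C$ and $C'$, take fibers $Z_1$ and $Z_2$ of $\pi$ disjoint from both. The point $\mathcal I_{Z_1}\oplus\mathcal I_{Z_2}$ of $M$ is fixed by $\iota$, and neither $W_C$ nor $W_{C'}$ vanishes there. So the two scalars agree. By Step 3, $\iota$ acts on $H^0(\mu)$ by a scalar.
\end{proof}

\begin{theorem}\label{small}
Let $(X,L)$ be a general polarized manifold of type \textup{OG10} with $q(L)=2$ or $4$. Then $L$ is base--point--free. If $q(L)=4$, then $\deg\varphi_L=1$. If $q(L)=2$, then $\deg\varphi_L=2$.
\end{theorem}

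\begin{proof}
In both cases the divisibility is $1$. Propositions~\ref{mu.free}, \ref{quartic} and~\ref{double.plane} and Lemma~\ref{reduction} prove everything, except that $\varphi_L$ is not birational when $q(L)=2$.

Take very general points $t_i\to0$ of $\Def(\widetilde M,\mu)$, with fibers $X_i$ and morphisms $\varphi_i:X_i\to\PP^{20}$ converging to $\varphi_\mu$. The isometry $\tau$ of~\eqref{tau} is integral and lies in $O^+(\Lambda)$. By~\ref{facts}(2) and (3) it comes from an antisymplectic involution $\iota_i$ of $X_i$. Then $\varphi_i\iota_i=T_i\varphi_i$ for some $T_i\in\mathrm{PGL}_{21}$ with $T_i^2=1$.

The graphs of the $\iota_i$ have bounded volume. By the proof of~\cite[Theorem 4.3]{Huy}, a subsequence converges to a cycle that contains the graph of a birational map $j$ of $\widetilde M$, and $j^*\sigma=-\sigma$. We may also assume that $T_i$ converges to a point $T$ of the projective space of matrices. The image of $\varphi_\mu$ is nondegenerate, so passing to the limit gives $\varphi_\mu j=T\varphi_\mu$ at a general point. It follows that $T$ is invertible and that $j^*\mu=\mu$.

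We claim that $j=\iota$. The map $j\iota$ is symplectic, so it acts trivially on the transcendental lattice. It fixes $\mu$, so it permutes the prime divisors orthogonal to $\mu$. These are $\Sigma$ and $B$ alone: any other would lie in $\langle\Sigma,B\rangle$ and pair nonnegatively with both, which would make its coefficients nonpositive. Since $q(\Sigma)\neq q(B)$, the map $j\iota$ acts trivially on $H^2(\widetilde M,\ZZ)$. It is therefore biregular, and it is the identity by~\ref{facts}(2).

Proposition~\ref{double.plane} now gives $T=1$. The identity is isolated among the elements of $\mathrm{PGL}_{21}$ of order at most $2$, so $T_i=1$ for large $i$. Then $\varphi_i$ is not birational.
\end{proof}

\section{The polarizations of square $12$ and divisibility $3$}\label{twelve.section}

We begin by identifying the flopping locus attached to a wall class of square $-4$. We regard curve classes as elements of $H^2(X,\QQ)$ by means of $q$. Suppose that $w$ is a wall class and that $w^\perp$ supports a facet of the nef cone of $X$. Let $\mathcal Z(X,w)$ be the union of the rational curves whose class is proportional to $w$. Amerik and Verbitsky, using work of Bakker and Lehn, proved the following (see~\cite{AV} and~\cite{BL}): if $b_2(X)>5$, if $(X,w)$ and $(X',w')$ are two such pairs related by parallel transport, and if neither manifold has maximal Picard number, then $\mathcal Z(X,w)$ and $\mathcal Z(X',w')$ are homeomorphic.

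\begin{lemma}\label{flop}
Let $X$ be projective of type \textup{OG10} with Picard number $2$. Let $w\in\NS(X)$ have square $-4$, and assume that $w^\perp$ bounds the nef cone. Then $\mathcal Z(X,w)$ is homeomorphic to $\PP^5$.
\end{lemma}

\begin{proof}
By~\ref{facts}(2) and (4) and the result just quoted, it is enough to exhibit one example. Let $S$ be a K3 surface with $\Pic(S)=\ZZ H\oplus\ZZ\zeta$, where $H$ is ample, $H\cdot\zeta=0$ and $\zeta^2=-4$. Construct $\widetilde M$ with a generic polarization $H'$ close to $H$ such that $H'\cdot\zeta>0$. All sheaves of $M$ are slope semistable for $H$. We use J.~Li's theorem (see~\cite[Theorems 8.2.8 and 8.2.11]{HL}): the class $\mu(H)$ is semiample, and its large multiples identify two sheaves exactly when their graded objects for slope stability have the same double dual and the same cycle of singularities. The same holds for $H'$.

By~\ref{facts}(5), the wall classes orthogonal to $\mu(H)$ are $\pm\mu(\zeta)$ and classes of $\langle\Sigma,B\rangle$. So $\mu(\zeta)^\perp$ supports a facet of the nef cone through $\mu(H)$. Let $\Gamma$ be an irreducible curve whose class is proportional to $\mu(\zeta)$. Then $\mu(H)\cdot\Gamma=0$ and $\mu(H')\cdot\Gamma\neq0$.

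If $E$ is not locally free, then $\chi(E^{\vee\vee})>0$, so $E^{\vee\vee}$ has a section and $E$ is an extension of ideal sheaves of points. Its graded object is then the same for $H$ and for $H'$. Hence the general point of $\Gamma$ is a locally free sheaf $E$, and $E$ is not slope stable for $H$. Let $\SO(k\zeta)\subset E$ be saturated. We have $k\neq0$ because $H^0(E)=0$, and $4k^2\leq c_2(E)=4$. So $E$ is a nonsplit extension
\[
0\longrightarrow\SO(-\zeta)\longrightarrow E\longrightarrow\SO(\zeta)\longrightarrow0.
\]
Conversely, these extensions are $H'$--stable and are parameterized bijectively by $\PP H^1(\SO(-2\zeta))=\PP^5$. The lines of this $\PP^5$ have degree $0$ on $\mu(H)$, $\Sigma$ and $B$, so their class is proportional to $\mu(\zeta)$.
\end{proof}

\begin{noname}\label{setup.twelve}
{\bf Set--up.} We return to the notation of~\ref{plane}, with $S$ branched over a very general sextic. On $\widetilde M$ we put
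\[
Z=2\Sigma+3B,\qquad L=3\mu-Z,\qquad N=\ZZ\mu\oplus\ZZ Z.
\]
Then $q(Z)=-6$, $\dv(Z)=3$ and $(Z,B)=0$. So $L$ is primitive, $q(L)=12$ and $\dv(L)=3$. Moreover $(L,\Sigma)=3$ and $(L,B)=0$.
\end{noname}

\begin{lemma}\label{nef}
The class $L$ is nef on $\widetilde M$.
\end{lemma}

\begin{proof}
Let $w=a\mu+\gamma$, with $\gamma\in\langle\Sigma,B\rangle$, be a wall class that is positive on the ample cone. We must show that $(w,L)\geq0$. As $\mu$ is nef, $a\geq0$. If $a=0$, then $q(\gamma)$ is $-2$ or $-6$. The vectors of these squares form a root system of type $G_2$ with simple roots $\Sigma$ and $B$, so $\gamma$ is a nonnegative combination of $\Sigma$ and $B$ and we are done.

Suppose that $a>0$ and $(w,L)=6a-(\gamma,Z)<0$. The Cauchy--Schwarz inequality gives $q(\gamma)<-6a^2$, so $q(w)<-4a^2$. Then $w$ has divisibility $3$. Hence $3$ divides $a$ and $q(w)<-36$, which is impossible.
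\end{proof}

\begin{proposition}\label{lagrangian}
There are a connected Lagrangian submanifold $P\subset\widetilde M$ and a section $s$ of $L$ that vanishes nowhere on $P$. The restriction of $N^\perp$ to $H^2(P,\QQ)$ is zero.
\end{proposition}

\begin{proof}
\emph{Step 1: the section.} A general sextic has the form $f=c_0^2+c_1c_2+c_3c_4$ with the $c_i$ cubics. Indeed, the differential of $(c_i)\mapsto f$ is onto whenever the $c_i$ generate all sextics, as $x^3,y^3,z^3,xyz$ do. The spinor module of this quadratic form gives a $4\times4$ matrix of cubics whose square is $f$ times the identity. This matrix defines a vector bundle $G$ of rank $2$ on $S$ with $\pi_*G=\SO^4$; this is the usual construction of Ulrich bundles on double covers.

The bundle $G$ is semistable because $\pi_*G$ is, and its Hilbert polynomial gives $c_1(G)=3H$ and $\chi(G)=4$. So $H^2(E\otimes G)=0$ for all $E$ in $M$, and by~\ref{moduli}(3)
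\[
\lambda(G)=3\mu-2\Sigma-4B=L-B.
\]
Let $s$ be the product of $\theta_G$ and an equation of $B$.

\emph{Step 2: the submanifold.} A nonzero element of $W=H^0(\Omega_{\PP^2}(2))$ vanishes at exactly one point, and this identifies $\PP(W)$ with $\PP^2$. Let $A$ be a $2\times2$ matrix with entries in $W$ such that $\det A\in\operatorname{Sym}^2W$ is not zero. Let $E_A$ be the cokernel of
\[
A:\SO_{\PP^2}(-1)^2\longrightarrow\Omega_{\PP^2}(1)^2.
\]
If $A$ drops rank at the point $[v]$, then $v$ divides $\det A$. So $E_A$ is locally free when $\det A$ is irreducible, and then $\pi^*E_A$ is stable, since it has no sections. If $v$ divides $\det A$, then $A$ modulo $v$ is a linear space of singular matrices, which have a common kernel or a common image. So $A$ can be made triangular, $E_A$ is an extension of two ideal sheaves of points, and $\pi^*E_A$ is strictly semistable. In all cases $\pi^*E_A$ defines a point of $M$, and
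\begin{equation}\label{acyclic}
H^*(\pi^*E_A\otimes G)=H^*(E_A)^4=0.
\end{equation}

A stable $\pi^*E_A$ determines $E_A$. As $\operatorname{Ext}^1(\Omega_{\PP^2}(1),\SO(-1))=0$, the sheaf $E_A$ determines $A$ up to $\mathrm{GL}_2\times\mathrm{GL}_2$. So these bundles form an irreducible family of dimension $5$. Let $P$ be its closure in $\widetilde M$. It is pointwise fixed by the antisymplectic involution $\iota$, whose fixed locus is smooth and Lagrangian. Hence $P$ is a connected component of that locus.

\emph{Step 3: $s$ has no zeros on $P$.} A general pencil of matrices $A$ gives a family $\mathcal E$ of sheaves on $S\times\PP^1$, hence a rational curve $\ell$ in $P$. Such curves join two general points of $P$. By~\ref{moduli}(3) and the resolution of $\mathcal E$,
\[
(\Sigma+2B)\cdot\ell=\deg\det R\Gamma(\mathcal E)=2\chi(\SO_S(-1))=6.
\]
Regard $A$ as a triple $(A_1,A_2,A_3)$ of constant matrices. The discriminant of the conic $\det A$ is the value at $A_1\wedge A_2\wedge A_3$ of a nondegenerate quadratic form in four variables. The map $A\mapsto A_1\wedge A_2\wedge A_3$ is a submersion outside codimension $2$, so the discriminant is a reduced polynomial of degree $6$. Thus six members of the pencil are strictly semistable, and $\Sigma\cdot\ell\geq6$. As $\ell\not\subset B$, we get $B\cdot\ell=0$. Also $\lambda(G)\cdot\ell=0$ by~\eqref{acyclic}. Hence $L\cdot\ell=0$.

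By Lemma~\ref{nef} and the base--point--free theorem, $L$ is semiample. It follows that $L$ is numerically trivial on $P$. The section $s$ is not zero at the general point of $P$, so it has no zeros on $P$.

In particular $B\cap P=\emptyset$. The classes of $\mu(H^\perp)$ also restrict to zero on $P$, because $\iota$ acts on them as $-1$. Together with $B$ they span $N^\perp$.
\end{proof}

\begin{theorem}\label{twelve}
Let $(X,L)$ be a general polarized manifold of type \textup{OG10} with $q(L)=12$ and $\dv(L)=3$. Then $L$ is base--point--free and $\deg\varphi_L=1$.
\end{theorem}

\begin{proof}
Let $Y$ be a very general small deformation of $\widetilde M$ on which $N$ stays algebraic, so that $\NS(Y)=N$. By Lemma~\ref{reduction} it suffices to show that $L$ is base--point--free on $Y$ and that $\deg\varphi_L\leq2$ there.

By Lemma~\ref{open} and Propositions~\ref{mu.free} and~\ref{double.plane}, $\mu$ is base--point--free on $Y$ and $\deg\varphi_\mu\leq2$. Lemma~\ref{open}, applied to a multiple of $L$, shows that $L$ is nef on $Y$. By Voisin's theorem (see~\cite{Voi}), a Lagrangian submanifold deforms with the ambient manifold as long as the class of the symplectic form restricts to zero on it. So Proposition~\ref{lagrangian} shows that $P$ deforms to a submanifold $P_Y\subset Y$. By Kawamata--Viehweg vanishing $s$ deforms too, to a section of $L$ without zeros on $P_Y$.

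Now put
\[
w=\mu-Z,\qquad\mu'=L-\mu=2\mu-Z,\qquad Z'=3\mu-2Z.
\]
Then $q(w)=-4$ and $(w,L)=0$. The exceptional locus of the contraction defined by the multiples of $L$ is covered by contracted rational curves, so it is $\mathcal Z(Y,w)$. It contains the compact $5$--dimensional manifold $P_Y$. By Lemma~\ref{flop} and invariance of domain, it equals $P_Y$.

Let $a\mu-bZ$ be a wall class whose hyperplane strictly separates $\mu$ from $\mu'$. We may assume $a>0$. Then $3b>2a$, so the square $2a^2-6b^2$ is less than $-2a^2/3$. The divisibility is $3$ exactly when $3$ divides $a$. Going through the four squares of~\ref{facts}(5), we find that the only solution is $a=b=1$. Hence $Y$ has a hyperk\"ahler birational model $Y'$ on which $L$ and $\mu'$ are nef and $L+\mu'$ is ample. Both $Y$ and $Y'$ are crepant resolutions of the ample model of $L$, so $Y\dashrightarrow Y'$ is an open immersion on $Y\smallsetminus P_Y$.

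We claim that $\mu'$ is base--point--free on $Y'$. The vectors $\mu'$ and $Z'$ form a basis of $N$, and
\[
q(\mu')=2,\quad q(Z')=-6,\quad\dv(Z')=3,\quad(\mu',Z')=0,\quad L=3\mu'-Z'.
\]
By~\ref{facts}(4), an element of $O^+(\Lambda)$ sends $Z'$ to $Z$. Every vector of square $2$ in $Z^\perp\simeq U^3\oplus E_8(-1)^2\oplus\langle-2\rangle$ has divisibility $1$ in that lattice. So Eichler's criterion in $Z^\perp$ yields $\psi\in O^+(\Lambda)$ with $\psi(Z')=Z$ and $\psi(\mu')=\mu$.

Let $\mathfrak N\subset\mathfrak M$ be the locus where $N$ is algebraic and $L+\mu$ is ample. By~\ref{facts}(3) it is a connected manifold, and it contains $Y$. The condition that $\mu$ be base--point--free without higher cohomology fails on a closed analytic subset, and it holds at $Y$. So it holds at the very general point of $\mathfrak N$. After composing its marking with $\psi$, the manifold $Y'$ becomes a point of $\mathfrak N$ whose period is the image under $\psi$ of the period of $Y$. As $Y$ is very general, so is this point, and the claim follows.

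Thus $\mu'$ has no base points on $Y\smallsetminus P_Y$, and neither has $L=\mu+\mu'$. The deformation of $s$ takes care of $P_Y$, so $L$ is base--point--free on $Y$. Finally, $L-\mu$ is effective, so $\deg\varphi_L\leq\deg\varphi_\mu\leq2$.
\end{proof}

\section{Consequences for projective models}\label{final.section}

\begin{proof}[Proof of the theorem of the introduction]
Let $q(L)=2d$. If $\dv(L)=1$, apply Theorem~\ref{small} for $d\leq2$ and Theorem~\ref{large} for $d\geq3$. If $\dv(L)=3$, then $d\equiv6$ modulo $9$; apply Theorem~\ref{twelve} for $d=6$ and Theorem~\ref{large} for $d\geq15$.
\end{proof}

Together with~\ref{facts}(1), this gives the table in the introduction. For $d\geq2$, a general polarized manifold of type OG10 and square $2d$ is the normalization of a subvariety of degree $30240\,d^5$ in a projective space of dimension $\binom{d+6}{5}-1$. For $d=1$, its quotient by the involution that acts as~\eqref{tau} is the normalization of a subvariety of degree $15120$ in $\PP^{20}$.

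Our arguments separate only general points, so they leave open the rest of the analogy with K3 surfaces.

\begin{question}\label{question}
Is a general polarization of type OG10 very ample when $q(L)>2$? When $q(L)=2$, is the image of $\varphi_L$ normal?
\end{question}

\end{document}
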